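\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\intRn}{\int_{\R^n}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp weighted bound for fractional integrals]
{A short proof of the sharp weighted bound for fractional integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sharp $A_{p,q}$ bound of Lacey, Moen, P\'erez, and Torres for fractional integral operators is given an elementary proof, valid for all admissible exponents. The kernel is cut into two halves by comparing the masses of two balls, and each half is controlled pointwise by a power of the Hardy-Littlewood maximal function. No testing conditions, extrapolation, dyadic grids, sparse families, or reverse H\"older inequalities are used.
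\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a weight on $\R^n$, that is, a locally integrable function which is positive almost everywhere. For $1<r<\infty$ and $r'=r/(r-1)$, one writes $u\in A_r$ when
$$
[u]_{A_r}\equiv\sup_Q\left(\frac1{|Q|}\int_Q u\,dx\right)\left(\frac1{|Q|}\int_Q u^{1-r'}\,dx\right)^{r-1}<\infty,
$$
where $Q$ runs over the open cubes with sides parallel to the axes. By a theorem of Muckenhoupt \cite{Mu}, this condition characterizes the boundedness on $L^r(u)$ of the maximal operator
$$
Mf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f(y)|\,dy .
$$
Its quantitative form,
\begin{equation}\label{buckley}
\|M\|_{L^r(u)\to L^r(u)}\le c\,[u]_{A_r}^{1/(r-1)},
\end{equation}
is due to Buckley \cite{Buck}, and Lerner \cite{Ler} found a proof of it that takes a few lines.

The corresponding theory for the fractional integral
$$
I_\al f(x)=\intRn\frac{f(y)}{|x-y|^{n-\al}}\,dy,\qquad 0<\al<n,
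$$
goes back to Muckenhoupt and Wheeden \cite{MW}. When $1<p<n/\al$ and $1/q=1/p-\al/n$, this operator maps $L^p(w^p)$ into $L^q(w^q)$ precisely when $w\in A_{p,q}$, which means that
$$
[w]_{A_{p,q}}\equiv\sup_Q\left(\frac1{|Q|}\int_Q w^q\,dx\right)\left(\frac1{|Q|}\int_Q w^{-p'}\,dx\right)^{q/p'}<\infty .
$$
Lacey, Moen, P\'erez, and Torres \cite{LMPT} determined the optimal growth of the norm:
\begin{equation}\label{main}
\|I_\al\|_{L^p(w^p)\to L^q(w^q)}\le c\,[w]_{A_{p,q}}^{(1-\frac\al n)\max\{1,\frac{p'}q\}} .
\end{equation}
They first proved a sharp weak-type bound and then passed to the strong type by means of Sawyer's two-weight theorems \cite{Saw1}, \cite{Saw2}.

Several other routes to \eqref{main} are now known, most of them leading to more general results. Those of Cruz-Uribe and Moen \cite{CM1}, \cite{CM2} and of Fackler and Hyt\"onen \cite{FH} go through dyadic models and the testing theorems of Lacey, Sawyer, and Uriarte-Tuero \cite{LSU}. Zorin-Kranich \cite{ZK} estimates sparse forms using parallel families of stopping cubes. Recently, Yang, Yuan, and Zhang \cite{YYZ} extended \eqref{main} to matrix weights by combining a decomposition of shifted dyadic grids into chains with the sharp reverse H\"older inequality and a Carleson embedding.

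There are also two short arguments based on sparse domination, but neither gives the whole theorem. Moen \cite{Moen} obtains \eqref{main} when $\min\{p'/q,q/p'\}\le1-\al/n$, and leaves open whether his method reaches the other exponents. Cruz-Uribe \cite{CU} treats all exponents, with a larger power of $[w]_{A_{p,q}}$.

In this note we deduce \eqref{main}, for all exponents, from \eqref{buckley}. The deduction consists of H\"older's inequality and one telescoping sum. We also include a proof of \eqref{buckley}, so the only outside result needed beyond basic integration theory is the Marcinkiewicz interpolation theorem between $L^1$ and $L^\infty$.

\section{Description of the results}

Throughout, $0<\al<n$ and
$$
\theta=1-\frac\al n .
$$
The letter $c$ stands for positive constants that depend only on the dimension and the exponents. We write $B(x,\rho)$ for the open Euclidean ball, and $v(E)=\int_Ev\,dx$ for a function $v\ge0$. The result to be proved is \cite[Theorem 2.6]{LMPT}.

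\begin{thm}\label{fullrange}
Let $1<p<n/\al$ and $1/q=1/p-\al/n$. Then \eqref{main} holds for every $w\in A_{p,q}$, and it fails if the exponent of $[w]_{A_{p,q}}$ is replaced by any smaller number.
\end{thm}

To motivate the proof, consider the fractional maximal function
$M_\al f(x)=\sup_{Q\ni x}|Q|^{-\theta}\int_Q|f|\,dy$. For $h,\phi\ge0$, H\"older's inequality on each cube gives
\begin{equation}\label{gps}
M_\al(h^\theta\phi^{\al/n})(x)\le\|\phi\|_{L^1}^{\al/n}\,Mh(x)^\theta .
\end{equation}
Gorosito, Pradolini, and Salinas \cite{GPS1}, \cite{GPS2} used inequalities of this kind to transfer bounds from $M$ to $M_\al$. When $h=\phi$, the same estimate holds for $I_\al$ up to a constant; this is an inequality of Hedberg \cite{Hed}. For general $h$ it cannot hold for $I_\al$, because the supremum of $I_\al(h^\theta\phi^{\al/n})(x)$ over $\|\phi\|_{L^1}=1$ equals $(\int h(y)|x-y|^{-n}\,dy)^\theta$. Our observation is that it does hold for one half of the kernel, provided that the half is chosen in terms of $\phi$.

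\begin{lem}\label{half}
Let $0\le\phi\in L^1(\R^n)$. There is a Borel set $\Omega\subset\R^n\times\R^n$, containing at least one of $(x,y)$ and $(y,x)$ whenever $x\ne y$, such that the operator
$$
Tf(x)=\intRn\chi_\Omega(x,y)\,\frac{f(y)}{|x-y|^{n-\al}}\,dy
$$
satisfies, for all measurable $h\ge0$ and all $x\in\R^n$,
\begin{equation}\label{pointwise}
T(h^\theta\phi^{\al/n})(x)\le c\,\|\phi\|_{L^1}^{\al/n}\,Mh(x)^\theta .
\end{equation}
\end{lem}

Since the kernel of $I_\al$ is symmetric, the other half is dominated by the adjoint of $T$. The two halves account for the two entries of the maximum in \eqref{main}.

\begin{remk}
Cutting a positive bilinear form in two, with one part assigned to the operator and the other to its adjoint, is a familiar step in two-weight theory. See Treil \cite{Tr}, who credits the idea to Nazarov. The closest earlier results we know are the following two. Cruz-Uribe and Moen \cite[Theorem 1.1]{CM2} bound the norm of $I_\al$ by two dual norms of $M_\al$, using a testing theorem; compare \eqref{twomax} below. The chain-packing principle of \cite{YYZ}, which was inspired by work of Lerner, adapts a decomposition of a dyadic grid to the two functions being paired and exploits the inequality $1/p+1/q'>1$. Our choice of $\Omega$ also depends on both functions, and the same inequality is what makes our sum over scales converge.
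\end{remk}

Lemma~\ref{half} is proved in Section~\ref{s.half}, and \eqref{main} is derived from it in Section~\ref{s.main}. These two sections contain all that is new. For completeness, Section~\ref{s.max} gives Lerner's proof of \eqref{buckley}, and Section~\ref{s.ex} checks sharpness with the power weights of \cite{Buck} and \cite{LMPT}.

\section{Proof of the pointwise estimate}\label{s.half}

\begin{proof}[Proof of Lemma~\ref{half}]
Let $\Omega$ be the set of pairs $(x,y)$, $x\ne y$, such that
$$
\phi(B(x,\rho))\le\phi(B(y,\rho)),\qquad\text{where }\rho=\tfrac12|x-y| .
$$
Both sides are continuous in $(x,y)$, so $\Omega$ is a Borel set. Clearly it contains $(x,y)$ or $(y,x)$ whenever $x\neq y$.

Fix $x$. For $j\in\Z$ put $B_j=B(x,3^j)$, $m_j=\phi(B_j)^{\al/n}$, and
$$
E_j=\{y:(x,y)\in\Omega,\ 3^{j-2}\le\tfrac12|x-y|<3^{j-1}\}\subset B_j .
$$
On $E_j$ we have $|x-y|\ge2\cdot3^{j-2}$, while $B_j$ lies in a cube of side $2\cdot3^j$. Hence, by H\"older's inequality,
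\begin{equation}\label{onescale}
\int_{E_j}\frac{h(y)^\theta\phi(y)^{\al/n}}{|x-y|^{n\theta}}\,dy
\le\left(\int_{E_j}\frac{h(y)}{|x-y|^n}\,dy\right)^\theta m_j
\le\big(9^nMh(x)\big)^\theta\,m_j .
\end{equation}

Suppose that $E_j$ contains a point $y$. The balls $B(x,\rho)$ and $B(y,\rho)$ are disjoint, both lie in $B(x,3\rho)\subset B_j$, and the second has at least as much mass as the first. Therefore
$$
\phi(B_j)\ge2\phi(B(x,\rho))\ge2\phi(B_{j-2}),
$$
that is, $m_{j-2}\le2^{-\al/n}m_j$. Since the whole sequence $(m_j)$ is non-decreasing and bounded by $\|\phi\|_{L^1}^{\al/n}$, it follows that
$$
(1-2^{-\al/n})\sum_{j:\,E_j\ne\emptyset}m_j\le\sum_{j\in\Z}(m_j-m_{j-2})\le2\,\|\phi\|_{L^1}^{\al/n}.
$$
The sets $E_j$ partition $\{y:(x,y)\in\Omega\}$ and $n\theta=n-\al$. Summing \eqref{onescale} over the non-empty $E_j$ thus gives \eqref{pointwise}, with $c=2\cdot9^{n-\al}/(1-2^{-\al/n})$.
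\end{proof}

\section{Proof of the sharp bound for all exponents}\label{s.main}

\begin{proof}[Proof of \eqref{main}]
Let $u=w^q$ and $\sigma=w^{-p'}$. Since $\theta=1/q+1/p'$, the exponents
$$
r=\theta q=1+\frac q{p'}\qquad\text{and}\qquad r'=\theta p'=1+\frac{p'}q
$$
are conjugate. Moreover $\sigma=u^{1-r'}$, and directly from the definitions,
\begin{equation}\label{constants}
[u]_{A_r}^{1/(r-1)}=[w]_{A_{p,q}}^{p'/q},\qquad[\sigma]_{A_{r'}}^{1/(r'-1)}=[w]_{A_{p,q}} .
\end{equation}

By positivity and duality, it is enough to estimate $\int g\,I_\al f\,dx$ for $f,g\ge0$ with $\|fw\|_{L^p}=\|g/w\|_{L^{q'}}=1$. Define
$$
\phi=(fw)^p+(g/w)^{q'},\qquad h=(\phi/u)^{1/r},\qquad k=(\phi/\sigma)^{1/r'} .
$$
Then $\|h\|_{L^r(u)}^r=\|k\|_{L^{r'}(\sigma)}^{r'}=\|\phi\|_{L^1}=2$. Also $h^\theta=\phi^{1/q}/w$ and $k^\theta=\phi^{1/p'}w$, so
$$
f\le\phi^{1/p}/w=h^\theta\phi^{\al/n},\qquad g\le\phi^{1/q'}w=k^\theta\phi^{\al/n}.
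$$
Take $\Omega$ and $T$ from Lemma~\ref{half} for this $\phi$. As $\chi_\Omega(x,y)+\chi_\Omega(y,x)\ge1$ off the diagonal, Tonelli's theorem, \eqref{pointwise}, and H\"older's inequality give
\begin{align}
\intRn g\,I_\al f\,dx&\le\intRn g\,Tf\,dx+\intRn f\,Tg\,dx\notag\\
&\le c\intRn g\,(Mh)^\theta\,dx+c\intRn f\,(Mk)^\theta\,dx\notag\\
&\le c\,\|w(Mh)^\theta\|_{L^q}+c\,\|w^{-1}(Mk)^\theta\|_{L^{p'}}\notag\\
&=c\,\|Mh\|_{L^r(u)}^\theta+c\,\|Mk\|_{L^{r'}(\sigma)}^\theta .\label{twomax}
\end{align}
By \eqref{buckley} and \eqref{constants}, this is at most
$$
c\,[w]_{A_{p,q}}^{\theta p'/q}+c\,[w]_{A_{p,q}}^{\theta}.
$$
Finally, $[w]_{A_{p,q}}=[u]_{A_r}\ge1$ by H\"older's inequality, and \eqref{main} follows.
\end{proof}

\section{Proof of the bound for the maximal function}\label{s.max}

The argument is Lerner's \cite{Ler}. We replace his centered maximal functions by ones with a tripled cube in the denominator, a standard device for non-doubling measures that avoids the Besicovitch covering theorem.

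\begin{proof}[Proof of \eqref{buckley}]
For a weight $v$, let
$$
N_vf(x)=\sup_{Q\ni x}\frac1{v(3Q)}\int_Q|f|\,v\,dy ,
$$
where $3Q$ is the concentric cube with three times the side length. A compact subset $K$ of the open set $\{N_vf>\lambda\}$ is covered by finitely many cubes with $\lambda\,v(3Q)<\int_Q|f|v\,dy$. Go through them in order of decreasing size, keeping each one that is disjoint from those already kept. The triples of the kept cubes cover $K$, so $\lambda\,v(K)\le\|f\|_{L^1(v)}$. Thus $N_v$ is of weak type $(1,1)$ for the measure $v\,dx$ and is bounded on $L^\infty$, with constant $1$ in both cases. By Marcinkiewicz interpolation, it is bounded on $L^s(v)$, $1<s<\infty$, with a constant depending only on $s$.

Now let $u\in A_r$, $\sigma=u^{1-r'}$, and $F=N_\sigma(f/\sigma)$. For every cube $Q$ we have $\int_Q|f|\,dy\le\sigma(3Q)\inf_QF$ and $u(3Q)\sigma(3Q)^{r-1}\le3^{nr}[u]_{A_r}|Q|^r$. Therefore
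$$
\left(\frac1{|Q|}\int_Q|f|\,dy\right)^{r-1}
\le3^{nr}[u]_{A_r}\frac{|Q|}{u(3Q)}\inf_QF^{r-1}
\le\frac{3^{nr}[u]_{A_r}}{u(3Q)}\int_QF^{r-1}\,dy,
$$
and so $(Mf)^{r-1}\le3^{nr}[u]_{A_r}N_u(F^{r-1}/u)$. Raise this to the power $r'$ and integrate against $u$. The bounds for $N_u$ on $L^{r'}(u)$ and for $N_\sigma$ on $L^r(\sigma)$ give
$$
\intRn(Mf)^ru\,dx\le c\,[u]_{A_r}^{r'}\intRn F^r\sigma\,dx\le c\,[u]_{A_r}^{r'}\intRn|f|^ru\,dx ,
$$
where we used $\sigma^{1-r}=u$. Since $r'/r=1/(r-1)$, this is \eqref{buckley}.
\end{proof}

\section{Examples}\label{s.ex}

It remains to see that the exponent in Theorem~\ref{fullrange} cannot be lowered. Following \cite{LMPT}, for $0<\de<1$ take
$$
w_\de(x)=|x|^{(n-\de)/p'},\qquad f_\de(x)=|x|^{\de-n}\chi_{B(0,1)}(x).
$$
Let $Q$ be a cube of diameter $d$. If its distance to the origin is at least $d$, then $|x|$ varies on $Q$ by a factor of at most $2$, and the $A_{p,q}$ product over $Q$ is at most $2^{nq/p'}$. Otherwise $Q\subset B(0,2d)$, and the averages of $w_\de^q$ and $w_\de^{-p'}$ over $Q$ are at most $(2d)^{(n-\de)q/p'}$ and $c\,\de^{-1}(2d)^{\de-n}$, respectively. Hence
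$$
[w_\de]_{A_{p,q}}\le c\,\de^{-q/p'} .
$$

In polar coordinates, $\|f_\de w_\de\|_{L^p}=c\,\de^{-1/p}$. For $0<|x|<1$,
$$
w_\de(x)\,I_\al f_\de(x)\ge\frac{w_\de(x)}{(2|x|)^{n-\al}}\int_{|y|<|x|}|y|^{\de-n}\,dy=\frac c\de\,|x|^{\de/p-n/q},
$$
so $\|w_\de I_\al f_\de\|_{L^q}\ge c\,\de^{-1-1/q}$. Consequently,
\begin{equation}\label{lower}
\|I_\al\|_{L^p(w_\de^p)\to L^q(w_\de^q)}\ge c\,\de^{-\theta}\ge c\,[w_\de]_{A_{p,q}}^{\theta p'/q}.
\end{equation}
These norms tend to infinity as $\de\to0$, and by \eqref{main} so does $[w_\de]_{A_{p,q}}$. Thus no exponent smaller than $\theta p'/q$ is admissible.

The pair $(q',p')$ satisfies the same hypotheses as $(p,q)$, and for every $w\in A_{p,q}$,
\begin{gather*}
\|I_\al\|_{L^p(w^p)\to L^q(w^q)}=\|I_\al\|_{L^{q'}(w^{-q'})\to L^{p'}(w^{-p'})},\\
[w]_{A_{p,q}}=[w^{-1}]_{A_{q',p'}}^{q/p'} .
\end{gather*}
Applying \eqref{lower} to $(q',p')$, we find that the weights $w(x)=|x|^{(\de-n)/q}$ have unbounded $A_{p,q}$ constants as $\de\to0$ and satisfy
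$$
\|I_\al\|_{L^p(w^p)\to L^q(w^q)}\ge c\,[w^{-1}]_{A_{q',p'}}^{\theta q/p'}=c\,[w]_{A_{p,q}}^{\theta}.
$$
This excludes the exponents smaller than $\theta$ as well, and completes the proof of Theorem~\ref{fullrange}. \qed

\end{document}
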